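# Pushdown Automata and Context-Free Processes in Branching Bisimulation Semantics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A context-free grammar can be read as a recursive specification of a process. With the standard sequential composition, this process need not be strongly bisimilar to a pushdown automaton: accepting components can be skipped, and this can make the branching unbounded. Baeten, Luttik and Yang conjectured that silent steps of the automaton cannot repair this modulo branching bisimilarity.

We prove the conjecture, and we determine exactly where the correspondence holds. A context-free process is weakly bisimilar to a pushdown automaton if, and only if, it is strongly bisimilar to one, if, and only if, its branching is bounded up to bisimilarity. For normed specifications this is decidable. The proofs are phrased in terms of passing a finite signal along a sequence of processes.

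## 1. Introduction

Every context-free language is accepted by a pushdown automaton. If we regard a grammar and an automaton as descriptions of interactive behaviour, we want more than this: they should also offer the same choices at the same moments. So we ask whether they are bisimilar.

The difficulty lies in *transparency*. In a sequential composition, a component that may accept can be skipped. Baeten, Cuijpers and van Tilburg [BCT08] observed that a long sequence of such components gives unbounded branching. They obtained a correspondence with pushdown automata modulo contrasimulation, which is coarser than weak bisimilarity. Under restrictions on transparency and branching, they obtained one modulo rooted branching bisimilarity.

For strong bisimilarity, unbounded branching is clearly an obstruction. Once the automaton may take silent steps this is no longer clear, because one action can then be reached in infinitely many ways. Baeten, Luttik and Yang [BLY17] conjectured that some context-free process is not branching bisimilar to any pushdown automaton. (The introduction of their preprint speaks of the rooted case as settled, but its Section 3 lists the problem as open, and the later version states the conjecture.) They went on to change the operator.

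Continuing that line, Baeten, Carissimo and Luttik [BCL23] characterised pushdown automata modulo strong bisimilarity. Their key idea is that a pushdown automaton is a sequential specification in which each component passes one of finitely many signals to the next. They do not consider abstraction from silent steps.

In this paper, we keep the standard operator and borrow their language of signals twice. First, it describes a limitation: the top of a stack reaches the rest of the stack through finitely many signals only, whatever silent steps there are. This proves the conjecture. Second, it describes a tool: a finite signal, now passed from right to left, tells which transparent components matter.

Our main result is that a context-free process is a pushdown process exactly when its branching is bounded up to bisimilarity. It makes no difference whether we use strong, branching or weak bisimilarity. For normed specifications, we show that the condition is decidable.

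Some other ingredients have a history. Describing a stack by one continuation per control state is standard in the study of pushdown bisimilarity, see e.g. [Sti98]. Redundant identifiers, and their removal by a transducer, come from work on branching bisimilarity of normed BPA [Fu13, CJ15]. The subword argument in Section 6 comes from the theory of piecewise testable and $\mathcal R$-trivial languages [Sim75, BF80].

## 2. Preliminaries

We fix a finite set $\mathcal A$ of actions and a silent step $\tau\notin\mathcal A$. A *process graph* consists of a set of states, transitions $s\xrightarrow{a}s'$ with $a\in\mathcal A\cup\{\tau\}$, a root, and a predicate $s{\downarrow}$ of acceptance. We write $s\Rightarrow s'$ for a possibly empty sequence of $\tau$-steps.

**Definition 2.1.** A symmetric relation $R$ is a *strong bisimulation* if $s\,R\,t$ implies:

1. if $s\xrightarrow{a}s'$, then $t\xrightarrow{a}t'$ for some $t'$ with $s'\,R\,t'$;
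2. if $s{\downarrow}$, then $t{\downarrow}$.

It is a *weak bisimulation* if we instead match a step with $a\in\mathcal A$ by $t\Rightarrow\xrightarrow{a}\Rightarrow t'$, a $\tau$-step by $t\Rightarrow t'$, and acceptance by $t\Rightarrow t'{\downarrow}$.

We write $\sim$ for strong bisimilarity and $[s]$ for the class of $s$. Without qualification, "bisimilar" means strongly bisimilar. Branching bisimilarity [GW96] lies between strong and weak bisimilarity, and so do its rooted and divergence-preserving variants. This is all we need to know about them. On graphs without $\tau$, all these equivalences coincide.

Let $\sim_0$ relate all states. Let $s\sim_{n+1}t$ if $s$ and $t$ agree on acceptance and match each other's steps up to $\sim_n$. In a finitely branching graph, $\sim$ is the intersection of the decreasing relations $\sim_n$ [HM85].

**Definition 2.2.** The set of *options* of a state is $T(s)=\{(a,[s'])\mid s\xrightarrow{a}s'\}$, and its *degree* is $\deg(s)=|T(s)|$. A graph is *boundedly branching* if the degrees of its reachable states are bounded. A set of options is *compatible* if each of its finite subsets is contained in $T(s)$ for some reachable $s$.

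Notice that $s\sim t$ exactly when $T(s)=T(t)$ and the two states agree on acceptance.

## 3. Pushdown Automata

We use the automata of [BCL23], which accept by final state.

**Definition 3.1.** A *pushdown automaton* has a finite set of states, among which an initial state and some final states, a finite data alphabet $\mathcal D$, and finitely many transitions
$$s\xrightarrow{a[d/x]}t\qquad\text{and}\qquad s\xrightarrow{a[\epsilon/x]}t\qquad(a\in\mathcal A\cup\{\tau\},\ d\in\mathcal D,\ x\in\mathcal D^*).$$
The states of its process graph are the configurations $(s,y)$ with $y\in\mathcal D^*$. A transition of the first kind gives the steps $(s,dy)\xrightarrow{a}(t,xy)$, and one of the second kind gives $(s,\epsilon)\xrightarrow{a}(t,x)$. The root is the initial state with the empty stack. A configuration accepts if its state is final.

We need two classical results.

**Theorem 3.2** ([Büc64])**.** *For every state $s$, the set of words $y$ such that $(s,y)$ is reachable is effectively regular.*

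**Theorem 3.3** ([Sén05])**.** *Strong bisimilarity of pushdown automata without silent steps is decidable.*

Acceptance plays no role in the usual statement of Theorem 3.3. We can encode it by a loop with a fresh action.

## 4. Sequential Processes

We consider guarded recursive specifications without $\tau$ over the theory TSP of [BBR10], which has the constants $\mathbf 0$ and $\mathbf 1$, action prefix, choice and the standard sequential composition. Such a specification can be brought into Greibach normal form (see [BCL23]), so we take this form as our definition.

**Definition 4.1.** A *specification* has a finite set $\mathcal P$ of identifiers, an initial identifier, and for each $X\in\mathcal P$ an equation
$$X=(\mathbf 1+{})\textstyle\sum_i a_i.\gamma_i\qquad(a_i\in\mathcal A,\ \gamma_i\in\mathcal P^*).$$
We call $X$ *accepting* if it has the summand $\mathbf 1$, and *opaque* otherwise. The states of the process graph are the words over $\mathcal P$, where the empty word $\epsilon$ stands for $\mathbf 1$. A word accepts if all its identifiers do. The steps are
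$$\pi X\beta\xrightarrow{a}\gamma\beta\qquad\text{where }\pi{\downarrow}\text{ and }a.\gamma\text{ is a summand of }X.$$
The graph rooted in the initial identifier is a *context-free process*.

This graph is finitely branching, and $\sim$ is a congruence for concatenation [BBR10].

**Example 4.2.** The example of [BLY17] is
$$X=a.XY+b.\mathbf 1\qquad\qquad Y=c.\mathbf 1+\mathbf 1.$$
Every word $Y^n$ is reachable from $X$, and it has a $c$-step to $Y^m$ for every $m<n$. The longest computation of $Y^m$ has length $m$, so these targets are pairwise non-bisimilar.

Now add $W=c.W+\mathbf 1$ and start from $S=a.XW$. The number of steps from $Y^nW$ is still unbounded. However, $Y^nW\sim W$, and this process is boundedly branching. We see that the effect of an identifier depends on what follows it.

We collect the facts that we shall use. Fix $B\ge1$ such that no identifier has more than $B$ summands $a.\gamma$. Then
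$$\deg(\alpha\beta)\le B|\alpha|+\deg(\beta)\ \text{ if }\alpha{\downarrow},\qquad\deg(\alpha\beta)\le B|\alpha|\ \text{ otherwise}.\tag{1}$$

If $\pi{\downarrow}$, then $T(\pi\beta)\supseteq T(\beta)$, and the two words agree on acceptance. So either $\pi\beta\sim\beta$, or the inclusion is strict. An accepting identifier $X$ is *redundant on* $\beta$ if $X\beta\sim\beta$. This depends only on $[\beta]$. An occurrence in a word is redundant if it is redundant on the suffix to its right.

Write $\alpha=\pi\beta$, where $\pi$ is the longest accepting prefix. We call $\beta$ the *base* of $\alpha$. The *rank* of $\alpha$ is the number of non-redundant occurrences in $\pi$. Then
$$\operatorname{rank}(\alpha)\le\deg(\alpha)\le B(\operatorname{rank}(\alpha)+1).\tag{2}$$

The *norm* $\|\alpha\|$ is the least number of steps from $\alpha$ to an accepting word, or $\infty$ if there is no such computation. It is additive and invariant under $\sim$. If it is finite, $\alpha$ is *normed*. In that case $\alpha\beta$ reaches in $\|\alpha\|$ steps a word $\alpha_0\beta$ with $\alpha_0{\downarrow}$, and this word has all options of $\beta$. If $\alpha$ is not normed, then $\alpha\beta\sim\alpha$. A specification is normed if all its identifiers are.

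Fix $C\ge1$ that bounds the length of every $\gamma$ in a summand $a.\gamma$, and also its norm if that is finite. A step increases the length of a word by at most $C$.

Finally, the reachable words form an effectively regular set. Indeed, consider a pushdown automaton that pops some accepting identifiers, then replaces the top identifier according to one of its summands, and repeats. Theorem 3.2 applies to it. We fix a deterministic finite automaton $\mathcal R$, with $r$ states, that recognises the reachable words when reading from right to left.

## 5. The failure of the correspondence

We begin with the negative direction. In this section, $G$ is any finitely branching graph without $\tau$, and $M$ is a pushdown automaton that is weakly bisimilar to $G$. We identify bisimilar states of $G$.

Every reachable configuration $c$ of $M$ is weakly bisimilar to exactly one state $v(c)$ of $G$, its *value*, and every reachable state of $G$ is a value. Since $G$ has no silent steps, Definition 2.1 gives:

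- **(V1)** if $c\xrightarrow{\tau}c'$, then $v(c)=v(c')$;
- **(V2)** $v(c)\xrightarrow{a}g$ if, and only if, $c\Rightarrow\xrightarrow{a}c'$ for some $c'$ with $v(c')=g$;
- **(V3)** $v(c){\downarrow}$ if, and only if, $c\Rightarrow c'{\downarrow}$ for some $c'$.

Put a marker $\bot$ at the bottom of every stack, and read $a[\epsilon/x]$ as $a[\bot/x\bot]$. Then every step rewrites the top symbol.

In the language of [BCL23], we view $(s,xy)$ as the process $x$, started with signal $s$, followed by the process $y$. We say that $(s,x)$ *emits* the signal $t$ *with $n$ actions* if it has a computation to $(t,\epsilon)$ with $n$ non-silent steps. The next lemma says that $y$ matters only through the signals that it can receive.

**Lemma 5.1.** *Let $(s,xy)$ and $(s,xy')$ be reachable. Suppose $v(t,y)=v(t,y')$ whenever $(s,x)$ emits $t$ with at most $n$ actions. Then $v(s,xy)\sim_n v(s,xy')$.*

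*Proof.* We use induction on $n$. The case $n=0$ is trivial, so consider $n+1$.

If $(s,x)$ emits some $t$ with no actions, then by (V1)
$$v(s,xy)=v(t,y)=v(t,y')=v(s,xy').$$

Otherwise, no silent computation of $(s,x)$ empties the stack. So the silent computations of both configurations, and any action that follows, take place inside $x$. By (V3), the two values agree on acceptance. By (V2), their $a$-steps lead to $v(s',x'y)$ and $v(s',x'y')$ respectively, where $(s,x)\Rightarrow\xrightarrow{a}(s',x')$. A signal that $(s',x')$ emits with at most $n$ actions is emitted by $(s,x)$ with at most $n+1$ actions. So these targets are related by $\sim_n$. ∎

**Theorem 5.2.** *If a finitely branching graph without $\tau$ is weakly bisimilar to a pushdown automaton, then all its compatible sets of options are finite.*

*Proof.* Suppose not. Then there are reachable states $g_0,g_1,\dots$ and an infinite set $H$ of options, each of which belongs to $T(g_i)$ for all but finitely many $i$. This property is preserved by passing to a subsequence.

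For each $i$, choose a reachable configuration $(p_i,d_iy_i)$ with value $g_i$ whose stack is as short as possible. By (V1), $(p_i,d_i)$ emits no signal without an action. Passing to a subsequence, we can assume that $p_i=p$ and $d_i=d$ for all $i$.

There are finitely many signals. So, passing to a further subsequence and renumbering, we can assume that each signal $t$ emitted by $(p,d)$ is of one of two kinds:

- $t$ is *stable*: $v(t,y_i)$ is the same for all $i$;
- $t$ *escapes*: the values $v(t,y_i)$ are pairwise different.

We show that $H\subseteq T(g_0)$, which contradicts finite branching. Take $(a,h)\in H$ and a number $n$. The set $N$ of states that $h$ reaches in at most $n$ steps is finite. So we can choose $i$ such that $g_i\xrightarrow{a}h$ and $v(t,y_i)\notin N$ for every escaping $t$.

By (V2), there is a computation $(p,d)\Rightarrow\xrightarrow{a}(s,x)$ with $h=v(s,xy_i)$. Suppose $(s,x)$ emits $t$ with at most $n$ actions. Then $v(t,y_i)\in N$ by (V1) and (V2). So $t$ is stable, and $v(t,y_i)=v(t,y_0)$. Lemma 5.1 gives $h\sim_n v(s,xy_0)$. The same computation of $(p,d)$ shows that $g_0\xrightarrow{a}v(s,xy_0)$.

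Thus, for every $n$, some $a$-successor of $g_0$ is related to $h$ by $\sim_n$. There are finitely many successors, so one of them serves for all $n$. This successor is $h$. ∎

**Corollary 5.3.** *The process $X$ of Example 4.2 is not weakly bisimilar, and hence not branching bisimilar, to any pushdown automaton.*

*Proof.* The options $(c,[Y^m])$, for $m\ge0$, form an infinite compatible set. ∎

This proves the conjecture of [BLY17]. In the remainder, we find out which context-free processes are pushdown processes.

## 6. Bounded branching

Now we look at the positive direction. Example 4.2 shows that a boundedly branching process can contain arbitrarily long accepting words. An automaton has to discard most of their identifiers, using finite information only. It turns out that short subwords provide this information. Here, a *subword* is a subsequence that need not be contiguous.

**Definition 6.1.** Fix a number $k$. We define $\operatorname{red}(\alpha)$ from right to left, starting with $\operatorname{red}(\epsilon)=\epsilon$. Let $\pi$ be the longest accepting prefix of $\operatorname{red}(\beta)$. If $X{\downarrow}$ and every subword of $X\pi$ of length at most $k+1$ is a subword of $\pi$, then $X$ is *deleted*, and $\operatorname{red}(X\beta)=\operatorname{red}(\beta)$. Otherwise, $\operatorname{red}(X\beta)=X\operatorname{red}(\beta)$.

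Words of the form $\operatorname{red}(\alpha)$ are *reduced*. The graph $G_k$ has the reduced words as states, with their usual acceptance. It has a step $\alpha\xrightarrow{a}\operatorname{red}(\alpha')$ for each step $\alpha\xrightarrow{a}\alpha'$ of the specification. Its root is the initial identifier.

Notice that $\operatorname{red}(\gamma\beta)=\operatorname{red}(\gamma\operatorname{red}(\beta))$ and that reduction preserves acceptance.

**Lemma 6.2.** *$G_k$ is the process graph of a pushdown automaton without silent steps, which can be constructed effectively.*

*Proof.* Cut a reduced word into *segments*, by cutting after every opaque identifier. Each accepting identifier that is retained adds a new subword of length at most $k+1$ to its segment. So there are finitely many segments.

The automaton keeps the first segment in its state ($\epsilon$ for the empty word) and the other segments on its stack. A state is final if it contains no opaque identifier.

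A step uses an identifier in the first segment, and replaces that segment by a word $\mu$. Let $\nu$ be the top of the stack, or $\epsilon$ if the stack is empty. A decision to delete never looks beyond an opaque identifier, so the segments below $\nu$ play no role. The automaton pops $\nu$, cuts $\operatorname{red}(\mu\nu)$ into segments, takes the first as its state and pushes the others. ∎

Call a word *$k$-bounded* if it, and every word reachable from it, has degree at most $k$. This property is invariant under $\sim$. If $X\beta$ is $k$-bounded and $X$ is normed, then $\beta$ is $k$-bounded, because $X\beta$ reaches a word that has all steps of $\beta$.

**Lemma 6.3.** *If $\alpha$ is $k$-bounded, then $\operatorname{red}(\alpha)\sim\alpha$ in the graph of the specification.*

*Proof.* We use induction on the length. Let $\alpha=X\beta$. If $X$ is not normed, it is retained, and both words are bisimilar to $X$. Otherwise $\beta$ is $k$-bounded, so $\alpha\sim X\operatorname{red}(\beta)$. It remains to show that $X$ is redundant on $\operatorname{red}(\beta)$ if it is deleted.

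Let $\pi$ be the longest accepting prefix of $\operatorname{red}(\beta)$. Mark its non-redundant occurrences, and let $u$ be the word they spell. By (2), $|u|\le k$. As $X$ is deleted, $Xu$ is a subword of $\pi$. Match $Xu$ in $\pi$ greedily from the right.

Reading leftwards, the bisimilarity class of the suffix changes only at marked occurrences. The next marked identifier is not redundant on the current class, so it cannot occur unmarked before we reach its mark. Hence the greedy matching sends $u$ exactly to the marked occurrences.

So $X$ occurs to the left of all marks. There it is redundant, on a suffix that is bisimilar to $\operatorname{red}(\beta)$. ∎

**Theorem 6.4.** *Every $k$-bounded word $\alpha$ is bisimilar to the state $\operatorname{red}(\alpha)$ of $G_k$. In particular, every boundedly branching context-free process is strongly bisimilar to a pushdown automaton.*

*Proof.* Relate a $k$-bounded word $\alpha$ to each state $\beta$ of $G_k$ such that $\alpha\sim\beta$ in the graph of the specification. Every successor $\beta'$ of such a $\beta$ is $k$-bounded, so $\operatorname{red}(\beta')\sim\beta'$ by Lemma 6.3. Therefore this relation is a bisimulation, and it relates $\alpha$ to $\operatorname{red}(\alpha)$. The second claim follows with Lemma 6.2. ∎

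## 7. Signals

There is still a gap between Theorems 5.2 and 6.4. The degrees might be unbounded although every compatible set is finite: each base might support only finitely many options, and different bases ever more. In this section we exclude this.

The equivalences $\mu\beta\sim\nu\beta$ can depend on $\beta$ because a step of $\mu$ may be matched by a step of $\beta$. So we let $\beta$ emit a signal that tells which options of the form $(a,[\rho\beta])$ it has.

**Definition 7.1.** Let $F$ be a set of pairs $(a,\rho)$. A word $\beta$ *satisfies* $F$ if $(a,[\rho\beta])\in T(\beta)$ for all $(a,\rho)\in F$. We say that $F$ *explains* a symmetric relation $\equiv$ on words if $\mu\equiv\nu$ implies:

1. $\mu{\downarrow}$ if, and only if, $\nu{\downarrow}$;
2. if $\mu\xrightarrow{a}\mu'$, then either $\nu\xrightarrow{a}\nu'$ with $\mu'\equiv\nu'$, or $\nu{\downarrow}$ and $\mu'\equiv\rho$ for some $(a,\rho)\in F$.

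**Lemma 7.2.** *If $F$ explains $\equiv$ and $\beta$ satisfies $F$, then $\mu\equiv\nu$ implies $\mu\beta\sim\nu\beta$.*

*Proof.* Let $R$ consist of $\sim$ and all pairs $(s,t)$ with $s\sim\mu\beta$ and $t\sim\nu\beta$ for some $\mu\equiv\nu$. We check that $R$ is a bisimulation. By condition 1, $\mu\beta$ and $\nu\beta$ agree on acceptance, and a step of $\beta$ is available to both or to neither. A step $\mu\beta\xrightarrow{a}\mu'\beta$ is matched according to condition 2. In its second case, $\nu\beta\xrightarrow{a}t'$ for some $t'\sim\rho\beta$, and $(\mu'\beta,t')\in R$. ∎

To keep the signal finite, we need a bound on $\rho$. Put $K=C+BC(C+1)^2$.

**Lemma 7.3.** *Let $\beta=\pi Z\beta'$ with $\pi{\downarrow}$, and let $a.\gamma$ be a summand of $Z$. Suppose that*

- *$\rho\beta\sim\gamma\beta'$,*
- *no occurrence of $\rho$ is redundant in $\rho\beta$, and*
- *$\|\rho\|+\|Z\|=\|\gamma\|<\infty$.*

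*Then $|\rho|\le K$.*

*Proof.* As $\|\rho\|\le C$, the word $\rho$ has at most $C$ opaque identifiers. So it suffices to show that $|\delta|\le BC(C+1)$ whenever $\rho=\mu\delta\nu$ and $\delta{\downarrow}$.

In $\|\mu\|$ steps, $\rho\beta$ reaches a word $\mu_0\delta\nu\beta$ with $\mu_0{\downarrow}$. Its degree is at least $|\delta|+\deg(\nu\beta)$. Consider a matching computation of $\gamma\beta'$. Since $\|\mu\|\le\|\gamma\|$, all its steps are steps of $\gamma$. So it ends in a word $\gamma'\beta'$ with $|\gamma'|\le C(C+1)$.

If $\gamma'$ does not accept, then (1) gives $|\delta|\le BC(C+1)$.

If $\gamma'$ accepts, then $\|\mu\|\ge\|\gamma\|$, so $\|\nu\|=\|Z\|=0$. Hence $\deg(\nu\beta)\ge\deg(\beta')$, and (1) gives
$$|\delta|+\deg(\beta')\le BC(C+1)+\deg(\beta').\qquad∎$$

For normed specifications, we can now close the gap with an explicit bound.

**Proposition 7.4.** *From a normed specification we can compute a number $k$ such that, if some reachable word has degree greater than $k$, there is an infinite compatible set.*

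*Proof.* Define
$$E(\beta)=\{(\mu,\nu)\mid\mu\beta\sim\nu\beta\},\qquad F(\beta)=\{(a,\rho)\mid|\rho|\le K,\ (a,[\rho\beta])\in T(\beta)\}.$$

We claim that $F(\beta)$ explains $E(\beta)$. Condition 1 holds because $\mu\beta\sim\nu\beta$ implies $\|\mu\|=\|\nu\|$. For condition 2, suppose that the step $\mu\beta\xrightarrow{a}\mu'\beta$ is matched by a step $\beta=\pi Z\beta'\xrightarrow{a}\gamma\beta'$. Choose a shortest $\rho$ with $\rho\beta\sim\mu'\beta$. It has no redundant occurrence, and comparing norms gives $\|\rho\|+\|Z\|=\|\gamma\|$. So $(a,\rho)\in F(\beta)$ by Lemma 7.3.

By Lemma 7.2, $F(\beta)$ determines $E(\beta)$. So there are at most $e$ different relations $E(\beta)$, where $e$ is the number of subsets of $\mathcal A\times\mathcal P^{\le K}$. Notice also that $E(\beta)$ determines $E(\delta\beta)$ for every $\delta$.

Put $k=B(re+1)$. By (2), a reachable word of degree greater than $k$ has rank greater than $re$. Among its suffixes that start at the occurrences counted by the rank, two have the same relation $E$ and the same state of $\mathcal R$. So the word has the form $\mu\delta\beta$ with $\mu\delta{\downarrow}$, $\delta\beta\not\sim\beta$ and $E(\delta\beta)=E(\beta)$, and all words $\mu\delta^n\beta$ are reachable.

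Then $E(\delta^n\beta)=E(\beta)$, so $\delta^{n+1}\beta\not\sim\delta^n\beta$ for all $n$. The sets $T(\delta^n\beta)$ increase strictly, and each is contained in $T(\mu\delta^n\beta)$. Their union is an infinite compatible set. ∎

Without normedness, we cannot cancel $\|\beta\|$ in this argument. Instead, we use a high degree to mark the place where $\beta$ begins. The following lemma ensures that a step to $\rho\beta$ cannot come from deep inside $\beta$.

**Lemma 7.5.** *A word $\alpha$ has at most $BC(j+1)$ options from whose target the class $[\alpha]$ can be reached within $j$ steps.*

*Proof.* We can assume that $\alpha$ is a shortest word in its class. A step of its $i$-th identifier, followed by at most $j$ further steps, gives a word of length at most $|\alpha|-i+C(j+1)$. If this word is bisimilar to $\alpha$, then $i\le C(j+1)$. ∎

Fix a non-principal ultrafilter on the natural numbers, and say that a property holds for *almost all* $n$ if it holds on a set in this ultrafilter. Then finitely many such properties hold simultaneously for almost all $n$. Moreover, if there are finitely many cases, one of them applies for almost all $n$.

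A sequence of words $\vec\beta=(\beta_n)$ is *high* if, for each bound, $\deg(\beta_n)$ exceeds it for almost all $n$. For such a sequence we define:

- $\mu\equiv_{\vec\beta}\nu$ if $\mu\beta_n\sim\nu\beta_n$ for almost all $n$;
- $A(\vec\beta)$ is the set of pairs $(a,\rho)$ with $(a,[\rho\beta_n])\in T(\beta_n)$ for almost all $n$.

Its *signal* consists of the two sets
$$F(\vec\beta)=\{(a,\rho)\in A(\vec\beta)\mid\rho\text{ normed},\ |\rho|\le K\},$$
$$U(\vec\beta)=\{(a,[\rho])\mid(a,\rho)\in A(\vec\beta),\ \rho\text{ not normed}\}.$$

**Lemma 7.6.** *If two high sequences $\vec\beta$ and $\vec\xi$ have the same signal, and $U(\vec\beta)$ is finite, then ${\equiv_{\vec\beta}}={\equiv_{\vec\xi}}$.*

*Proof.* We first observe that, for any high sequences $\vec\beta$ and $\vec\beta'$,
$$\text{if }\mu\beta_n\sim\nu\beta'_n\text{ for almost all }n,\text{ then }\|\mu\|=\|\nu\|.\tag{3}$$
Indeed, suppose $\|\mu\|<\|\nu\|$. In $\|\mu\|$ steps, $\mu\beta_n$ reaches a word of degree at least $\deg(\beta_n)$. In as many steps, $\nu\beta'_n$ reaches only words $\nu'\beta'_n$ where $\nu'$ does not accept and has bounded length. By (1), their degree is bounded independently of $n$. This is a contradiction.

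Let $F$ consist of $F(\vec\beta)$ and one representative $(a,\rho)\in A(\vec\beta)$, with $\rho$ not normed, for each element of $U(\vec\beta)$. We show that $F$ explains $\equiv_{\vec\beta}$. Condition 1 follows from (3).

For condition 2, let $\mu\equiv_{\vec\beta}\nu$ and $\mu\xrightarrow{a}\mu'$. Either one fixed step of $\nu$ matches for almost all $n$, and we are done, or $\nu{\downarrow}$ and $(a,\mu')\in A(\vec\beta)$. In the latter case, if $\mu'$ is not normed, it has a representative in $F$.

So let $\mu'$ be normed, and choose a shortest $\rho\equiv_{\vec\beta}\mu'$. Then $\rho$ is normed by (3), $(a,\rho)\in A(\vec\beta)$, and we have to show that $|\rho|\le K$. For almost all $n$, no occurrence of $\rho$ is redundant in $\rho\beta_n$. Moreover, there are a fixed identifier $Z$ and a fixed summand $a.\gamma$ of $Z$ such that, for almost all $n$,
$$\beta_n=\pi_nZ\beta'_n,\qquad\pi_n{\downarrow},\qquad\rho\beta_n\sim\gamma\beta'_n.$$

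We bound the number of options that $\pi_n$ contributes to $\beta_n$. Summands $b.\eta$ with $\eta$ not normed give only the finitely many options $(b,[\eta])$. For the other summands, let $\rho$ reach the accepting word $\rho_0$ in $\|\rho\|$ steps, and notice that all options of $\beta_n$ are options of $\rho_0\beta_n$. From the target of an option given by a normed $\eta$, we can

1. bring $\eta$ to acceptance in at most $C$ steps,
2. take the step of $Z$ to $\gamma\beta'_n$, and
3. reach $[\rho_0\beta_n]$ in $\|\rho\|$ further steps.

By Lemma 7.5, there are at most $BC(C+\|\rho\|+2)$ such options.

So $\deg(\beta_n)-\deg(Z\beta'_n)$ is bounded independently of $n$. By (1), $Z$ accepts and $\vec\beta'$ is high. Now (3) gives $\|\rho\|=\|\gamma\|$, and Lemma 7.3 gives $|\rho|\le K$.

Thus $F$ explains $\equiv_{\vec\beta}$. As $F$ is finite and the signals are equal, $\xi_n$ satisfies $F$ for almost all $n$. By Lemma 7.2, $\equiv_{\vec\beta}$ is contained in $\equiv_{\vec\xi}$. The other inclusion is symmetric. ∎

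**Proposition 7.7.** *If all compatible sets of a context-free process are finite, then it is boundedly branching.*

*Proof.* First, the reachable words with a given base $\beta$ have bounded rank. Otherwise, remove the redundant occurrences from their accepting prefixes and apply König's lemma. We get accepting identifiers $Y_1,Y_2,\dots$ such that the sets $T(Y_j\cdots Y_1\beta)$ increase strictly and each is offered by a reachable word. Their union is an infinite compatible set.

Now suppose that the degrees are unbounded. By (2), we can choose reachable words $\alpha_n$ of rank at least $n$. We choose each $\alpha_n$ of maximal rank among the reachable words with its base.

For $n\ge i$, let $\beta^i_n$ be the suffix of $\alpha_n$ that starts at its $i$-th non-redundant occurrence from the left. Each sequence $\vec\beta^{\,i}$ is high. For almost all $n$, the word $\beta^i_n$ starts with a fixed identifier $X_i$ and takes $\mathcal R$ to a fixed state $q_i$.

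Since $T(\alpha_n)\supseteq T(\beta^i_n)\supseteq T(\beta^{i+1}_n)$, the set $U(\vec\beta^{\,1})$ is compatible, hence finite, and it contains every $U(\vec\beta^{\,i})$. So only finitely many signals occur. Choose $i<j$ such that $\vec\beta^{\,i}$ and $\vec\beta^{\,j}$ have the same signal and $q_i=q_j$.

Write $\alpha_n=\mu_n\beta^j_n$. For almost all $n$, the word $\mu_n\beta^i_n$ is reachable, and it has the same base as $\alpha_n$. By Lemma 7.6, for almost all $n$ the following also holds, for every identifier $X$ and every suffix $\nu$ of $X_1\cdots X_{j-1}$:
$$X\nu\beta^i_n\sim\nu\beta^i_n\quad\text{if, and only if,}\quad X\nu\beta^j_n\sim\nu\beta^j_n.$$

The occurrences of $\mu_n$ that are not redundant in $\mu_n\beta^j_n$ spell $X_1\cdots X_{j-1}$. Reading $\mu_n$ from right to left, it follows by induction that exactly the same occurrences are not redundant in $\mu_n\beta^i_n$. Therefore
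$$\operatorname{rank}(\mu_n\beta^i_n)=(j-1)+\operatorname{rank}(\beta^i_n)=\operatorname{rank}(\alpha_n)+j-i.$$
This contradicts the maximality of $\alpha_n$. ∎

## 8. The full correspondence

We can now put the pieces together.

**Theorem 8.1.** *For every context-free process, the following are equivalent:*

1. *it is boundedly branching;*
2. *it is strongly bisimilar to a pushdown automaton;*
3. *it is branching bisimilar to a pushdown automaton;*
4. *it is weakly bisimilar to a pushdown automaton;*
5. *all its compatible sets of options are finite.*

*Proof.* Theorem 6.4 shows that 1 implies 2. Clearly, 2 implies 3, and 3 implies 4. Theorem 5.2 shows that 4 implies 5, and Proposition 7.7 shows that 5 implies 1. ∎

Finally, we ask whether these conditions can be checked.

**Theorem 8.2.** *For normed specifications, it is decidable whether the conditions of Theorem 8.1 hold. If they do, a strongly bisimilar pushdown automaton can be constructed.*

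*Proof.* Compute $k$ as in Proposition 7.4. Let $L$ be the regular set of suffixes of reachable words. Consider the following condition.

> $(*)$ Whenever $X\beta\in L$, the identifier $X$ is deleted in $\operatorname{red}(X\beta)$, and $a.\gamma$ is a summand of $X$, the state $\operatorname{red}(\beta)$ of $G_k$ has an $a$-step to a state that is bisimilar to $\operatorname{red}(\gamma\beta)$ in $G_k$.

Suppose that the conditions of Theorem 8.1 hold. By Proposition 7.4, all reachable words are $k$-bounded. By normedness, so are all words in $L$. For $X$, $\beta$ and $\gamma$ as in $(*)$, Lemma 6.3 gives $X\beta\sim\beta$, so $(a,[\gamma\beta])\in T(\beta)$. Theorem 6.4 transfers this to $G_k$, and $(*)$ holds.

Conversely, suppose that $(*)$ holds. We claim that, for $\alpha\in L$, the options of $\operatorname{red}(\alpha)$ in $G_k$ are exactly the pairs $(a,[\operatorname{red}(\alpha')])$ with $\alpha\xrightarrow{a}\alpha'$. This follows by induction on the length of $\alpha$. For a retained first identifier we use the definition of $G_k$, and for a deleted one we use $(*)$. So relating each reachable $\alpha$ to the states of $G_k$ that are bisimilar to $\operatorname{red}(\alpha)$ gives a bisimulation. Hence the process is bisimilar to the automaton of Lemma 6.2.

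It remains to decide $(*)$. We construct two pushdown automata without silent steps, with the same deterministic first phase. In this phase, they read an arbitrary word $\beta$ from right to left, using a fresh action for each identifier. They store $\operatorname{red}(\beta)$ as in Lemma 6.2, and they run a finite automaton for $L$ in their control state.

Whenever $X\beta\in L$ and $X$ would be deleted, both can execute a further fresh action $\hat X$. After it, the first automaton behaves as the state $\operatorname{red}(\beta)$ of $G_k$. The second behaves as a copy of this state that has, in addition, a step $\xrightarrow{a}\operatorname{red}(\gamma\beta)$ into $G_k$ for each summand $a.\gamma$ of $X$. These extra steps involve only the first two segments.

The two automata are bisimilar exactly when $(*)$ holds. By Theorem 3.3, we can decide this. ∎

## 9. Conclusion

We considered whether silent steps restore the correspondence between context-free processes and pushdown automata for the standard sequential composition. They do not. The rest of a stack is reached through finitely many signals, and this prevents an automaton from collecting an infinite compatible set of options. A second, finite signal shows that every unboundedly branching context-free process has such a set.

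> **A context-free process is a pushdown process, modulo strong, branching or weak bisimilarity, if and only if its branching is bounded up to bisimilarity.**

Two questions remain open. Our decision procedure needs normedness, because Proposition 7.7 gives no computable bound. Also, Theorem 5.2 applies to all finitely branching graphs without silent steps, but we derive bounded branching from it only for context-free processes. We do not know whether every such graph that is weakly bisimilar to a pushdown automaton is boundedly branching.
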